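\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[The unsmoothed second moment of $L(\frac12,\chi_d)$]
{The Rankin--Selberg Exponent in the Unsmoothed \\ Second Moment of $L(\tfrac12,\chi_d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ run over the fundamental discriminants of one sign.  We prove that the sum of
$L(\frac12,\chi_d)^2$ over $|d|\le X$ equals $X$ times a cubic polynomial in $\log X$, up to
an error $O(X^{3/5+\e})$.  This improves Soundararajan's exponent $5/6$ to the classical
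exponent of the Rankin--Selberg problem.  We also prove that the error is $O(X^{1/2+\e})$ in
mean square, so that the square-root bound conjectured by Conrey, Farmer, Keating,
Rubinstein and Snaith holds for almost all $X$.  Both results are unconditional, and both
hold equally for the first moment of the quadratic twists of any holomorphic newform with
trivial character.  The proof uses a square-free sieve whose term of index $\ell$ has weight
$\ell^{-1/2}$ and effective conductor $\ell^2$, and which can therefore be summed without
truncation.
\end{abstract}
\maketitle

\section{Introduction}

Let $\chi_d$ be the primitive quadratic character attached to a fundamental discriminant
$d$.  Our subject is the second moment with a sharp cutoff,
$$
\sum_{0<\pm d\le X}L\!\left(\half,\chi_d\right)^2 ,
$$
as $X\to\infty$.  Jutila found its leading term, a constant times $X(\log X)^3$
\cite{Ju81}.  Soundararajan, working with the positive $d$ divisible by $8$, obtained the
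complete main term with an error $O(X^{5/6+\e})$ \cite[Theorem~2]{So00}.  The conjecture of
Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicts the error
$O(X^{1/2+\e})$.  For a fixed smooth weight this was proved by Sono \cite{So20}, using the
recursive method of Young \cite{Yo09}.  For the unsmoothed sum, $5/6$ is the best exponent
we know of in the literature.

We lower the exponent to $3/5$, and we prove the conjectured bound in mean square.  The
number $3/5$ has a simple explanation.  When suitably weighted non-fundamental
discriminants are included, the generating series of the moment has nonnegative
coefficients and a functional equation of degree four.  For such a series Landau's method
gives the exponent $3/5$, as in the theorem of Rankin \cite{Ra39} and Selberg \cite{Se40}.
The difficulty is to return to fundamental discriminants without loss.  Two facts make
this possible.  First, the sieve can be arranged so that the series twisted at the primes
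dividing $\ell$ enters with weight $\ell^{-1/2}$ (Proposition~\ref{prop:sieve}).  Second,
this series behaves as if its conductor were $\ell^2$, although its degree would allow
$\ell^4$ (Proposition~\ref{prop:fe}).  With both savings the sum over $\ell$ of the error
terms converges.

The argument applies without change to quadratic twists of modular forms, and in particular
of elliptic curves over $\mathbb Q$.  First moments in these families go back to
\cite{BFH90,Iw90,MM91}.  Shen obtained the error $O(X^{1/2+\e})$ for forms of level one and
a smooth weight \cite{Sh22}.

To treat the two cases together, let $\pi$ be either a holomorphic newform of even weight,
level $N$ and trivial character, or the Eisenstein representation $1\boxplus1$, for which
$N=1$ and $L(s,\pi\otimes\chi)=L(s,\chi)^2$.  All $L$-functions are primitive and have
their centre at $s=\frac12$.  Put
$$
M^\pm(X):=\sum_{0<\pm d\le X}L\!\left(\half,\pi\otimes\chi_d\right),
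$$
the sum being over fundamental discriminants, among which we count $1$.

\begin{theorem}\label{thm:main}
For each $\pi$ as above and each sign there is a polynomial $\mathcal Q^\pm$ of degree at
most $3$ such that $E^\pm(X):=M^\pm(X)-X\mathcal Q^\pm(\log X)$ satisfies
\begin{equation}\label{eq:main-pointwise}
E^\pm(X)\ll_{\pi,\e}X^{3/5+\e}
\end{equation}
and
\begin{equation}\label{eq:main-square}
\left(\frac1X\int_X^{2X}|E^\pm(x)|^2\,dx\right)^{1/2}\ll_{\pi,\e}X^{1/2+\e}
\end{equation}
for all $X\ge1$ and $\e>0$.  The same is true, with another polynomial, if the square class
of $d$ in $\mathbb Q_p^\times$ is prescribed for each $p\mid2N$.
\end{theorem}

The polynomial is determined by the asymptotic formula, so it agrees with the main terms
found earlier.  The last assertion covers the family of \cite{So00}.  By
\eqref{eq:main-pointwise}, the second moment has the expected asymptotic in every interval
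$[X,X+H]$ with $X^{3/5+\e}\le H\le X$.  By \eqref{eq:main-square}, one has
$|E^\pm(x)|\le X^{1/2+\e}$ for all $x\in[X,2X]$ outside a set of measure $O(X^{1-\e})$.
Partial summation and \eqref{eq:main-square} also give the smoothed estimates of
\cite{So20,Sh22} at the central point, now for arbitrary level.  We do not prove the bound
$E^\pm(X)\ll X^{1/2+\e}$ for every $X$; that form of the conjecture remains open.

We use the double Dirichlet series of Bump, Friedberg and Hoffstein \cite{BFH96} and of
Diaconu, Goldfeld and Hoffstein \cite{DGH03}, and we prove the properties that we need.
Section~\ref{sec:prelim} sets up the sieve.  Section~\ref{sec:estimates} deduces
Theorem~\ref{thm:main} from a functional equation with explicit dependence on $\ell$, which
is established in Section~\ref{sec:conductor}.

\section{Preliminaries and the square-free sieve}\label{sec:prelim}

In this section we express $M^\pm(X)$ through the partial sums of Dirichlet series
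$D_\ell(w;a,b)$ that carry no square-free condition.  The outcome is the identity
\eqref{eq:sieve}.

\subsection{Notation, functional equations, and mean values}\label{subsec:notation}

Implied constants may depend on $\pi$ and on the small positive parameters $\e,\eta,\delta$.
In an exponent, $O(\eta)$ denotes an absolute constant times $\eta$.

The letter $\ell$ denotes a positive square-free integer prime to $2N$.  Let $S_0$ and $S$
be the sets of primes dividing $2N$ and $2N\ell$, respectively.  Let $\U_\ell$ be the set of
square-free integers, of either sign, whose prime factors lie in $S$; we multiply its
elements modulo squares.  A positive integer $m$ is written $m=m_0m_1^2$ with $m_0$
square-free, and similarly for $n$.

For an integer $c\ne0$ let $\chi_c$ be the primitive character attached to
$\mathbb Q(\sqrt c)$.  For odd $n>0$ put $n^*=(-1)^{(n-1)/2}n$.  Quadratic reciprocity
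reads
\begin{equation}\label{eq:reciprocity}
\chi_m(n)=\chi_{n^*}(m)\qquad(m,n\text{ odd, positive and coprime}).
\end{equation}
The \emph{class} of a positive integer $m$ prime to $2N$ is its image in
$\prod_{p\in S_0}\mathbb Z_p^\times/(\mathbb Z_p^\times)^2$.  Every function of the class
is a linear combination of the characters $\chi_b(m)$ with $b\in\U_1$.

Write $L_1(s,\chi)=L(s,\chi)$ and $L_2(s,\chi)=L(s,\pi\otimes\chi)$.  A superscript $S$
removes the Euler factors at $S$.  For quadratic $\chi$, the inverse Euler factor
$L_{r,p}(s,\chi)^{-1}$ is a real polynomial in $p^{-s}$ of degree at most $r$, and its
reciprocal roots have modulus at most $1$; for newforms this rests on Deligne's theorem.
For $p\nmid N$,
$$
L_{2,p}(s,\chi)^{-1}=1-\lambda_p\chi(p)p^{-s}+\chi(p)^2p^{-2s},\qquad
\lambda_p=\alpha_p+\bar\alpha_p,\quad|\alpha_p|=1 .
$$

A \emph{gamma quotient of degree $r$} is a function
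$$
G(s)=\prod_{i=1}^r\frac{\Gamma_{\mathbb R}(1-s+\mu_i)}{\Gamma_{\mathbb R}(s+\mu_i)} .
$$
Here $\Gamma_{\mathbb R}$ is the gamma factor of $\zeta(s)$, and each $\mu_i$ is $0$, $1$
or, for a newform of weight $\kappa$, $(\kappa\pm1)/2$.  Such a function is holomorphic for
$\re s<1$.  For fixed $\sigma$ and $\pm t\ge1$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
G(\sigma+it)=g_\pm(\sigma)\,|t|^{r(1/2-\sigma)}
\exp\!\Bigl(-irt\log\frac{|t|}{2\pi e}\Bigr)\bigl(1+O(|t|^{-1})\bigr).
\end{equation}

Let $c=\pm am$ with $a\in\U_\ell$ and $m>0$ prime to $2N\ell$.  The functional equation of
$L_r$ can be written
\begin{equation}\label{eq:L-fe}
L_r^S(s,\chi_c)=m_0^{r(1/2-s)}\prod_{v\in S\cup\{\infty\}}X_{r,v}(s,c)\cdot L_r^S(1-s,\chi_c),
\end{equation}
with the following factors.  The factor $X_{r,\infty}$ is, up to sign, a gamma quotient of
degree $r$.  For $p\in S_0$ one has
$X_{r,p}=\pm p^{f(1/2-s)}L_{r,p}(1-s,\chi_c)/L_{r,p}(s,\chi_c)$, where $f$ is the local
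conductor exponent.  For $v\in S_0\cup\{\infty\}$, the factor $X_{r,v}$ depends only on the
square class of $c$ in $\mathbb Q_v^\times$.  Finally, for $p\mid\ell$,
\begin{equation}\label{eq:X-ell}
X_{r,p}(s,c)=
\begin{cases}
p^{r(1/2-s)},&p\mid a,\\
L_{r,p}(1-s,\chi_c)/L_{r,p}(s,\chi_c),&p\nmid a.
\end{cases}
\end{equation}
Only the signs need comment.  For $r=1$ the root number is $1$.  For $r=2$ the local root
number at $p\notin S_0$ is $\chi_{c,p}(-1)$, where $\chi_{c,p}$ is the local component of
$\chi_c$.  The product of these signs is $\prod_{v\in S_0\cup\{\infty\}}\chi_{c,v}(-1)$,
and it has been absorbed into the factors at $S_0\cup\{\infty\}$.

The next lemma collects two known facts.

\begin{lemma}\label{lem:inputs}
\begin{enumerate}
\item For $r=1,2$, $\re s\ge\frac12$ and $X\ge1$,
\begin{equation}\label{eq:mean-value}
\sum_{\substack{0<|c|\le X\\ c\ne\square}}|L_r(s,\chi_c)|^2\ll X^{1+\e}(1+|s|)^{O(1)} .
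\end{equation}
At $s=\frac12$ the squares may be included.
\item For every $c\ne0$ one has $L_2^S(\frac12,\chi_c)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual consequence of Heath-Brown's large sieve \cite[Theorem~1]{HB95},
$$
\sideset{}{^*}\sum_{m\le X}\Bigl|\sideset{}{^*}\sum_{n\le Z}a_n\Bigl(\frac nm\Bigr)\Bigr|^2
\ll(XZ)^\e(X+Z)\sideset{}{^*}\sum_{n\le Z}|a_n|^2 ,
$$
in which both variables are odd and square-free.  Indeed, it suffices to treat square-free
$c=am$, with $a\in\U_1$ and the class of $m$ fixed.  The Dirichlet coefficients of
$L_r(s,\chi_c)$ are then $a_n(\frac nm)$, where $a_n\ll n^\e$ does not depend on $m$.  On
$\re s=\frac12$ the approximate functional equation \cite[Theorem~5.3]{IK04} has length
$Z\ll(X|s|)^{1+\e}$.  Separate the variables by Mellin inversion, remove the square part
and the factor $2$ from $n$ by Minkowski's inequality, and apply the large sieve.  The
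Phragm\'en--Lindel\"of principle extends the bound to $\re s\ge\frac12$.

For (2), the inequality $L_2(\frac12,\chi_c)\ge0$ is trivial for $1\boxplus1$.  For a
newform it is a case of Guo's theorem \cite{Gu96} that the central $L$-value of a cuspidal
representation of $\mathrm{GL}_2$ with trivial central character is nonnegative.  The
removed Euler factors are positive at $s=\frac12$.
\end{proof}

\subsection{Correction polynomials and the twisted series}\label{subsec:twisted}

Fix $p\nmid2N$ and write $\alpha=\alpha_p$, $\lambda=\lambda_p$.  For $\xi\in\{0,\pm1\}$
define polynomials $P_k(x;\xi)$, depending on $p$, by
\begin{equation}\label{eq:F}
F_\xi(x,z)=\sum_{k\ge0}P_k(x;\xi)z^k
:=\frac{(1+\xi^2x^2z)(1+px^2z)-\xi\lambda x(1+px^2)z}
{(1-z)(1-p\alpha^2x^2z)(1-p\bar\alpha^2x^2z)(1-p^2x^4z)} .
\end{equation}
These are the correction polynomials of the quadratic multiple Dirichlet series of type
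$A_3$; compare \cite{BFH96,CG07}.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item $P_k(x;\xi)=(px^2)^{2k}P_k(1/(px);\xi)$.
\item $P_0=1$, and $P_k(x;\xi)\ll(k+1)^3$ for $|x|\le p^{-1/2}$.
\item $P_k(p^{-1/2};\xi)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $(x,z)\mapsto(1/(px),p^2x^4z)$ fixes $x^2z$ and $x(1+px^2)z$, and
interchanges $z$ with $p^2x^4z$.  It therefore fixes $F_\xi$, which is (1).  For
$|x|\le p^{-1/2}$ the numerator of \eqref{eq:F} has bounded coefficients as a polynomial in
$z$, and the four reciprocal roots of the denominator have modulus at most $1$.  This gives
(2).

For (3) put $u_k=\sum_{i=0}^k\alpha^{k-2i}$ and $u_{-1}=0$.  The series $\sum u_k^2z^k$ and
$\sum u_ku_{k-1}z^k$ have numerators $1+z$ and $\lambda z$ over the common denominator
$(1-z)(1-\alpha^2z)(1-\bar\alpha^2z)$.  Hence
\[
F_\xi(p^{-1/2},z)=\frac1{1-z}\sum_{k\ge0}\bigl(u_k-\xi p^{-1/2}u_{k-1}\bigr)^2z^k . \qedhere
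\]
\end{proof}

For $a,b\in\U_\ell$ and $m$ prime to $2N\ell$, put
$$
\mathcal P_m(s;a):=\prod_{p^k\|m_1}P_k\bigl(p^{-s};\chi_{am}(p)\bigr),\qquad
c_\ell(m;a):=L_2^S\!\left(\half,\chi_{am}\right)\mathcal P_m\!\left(\half;a\right),
$$
and let $c_\ell(m;a)=0$ for all other $m$.  The twisted series and its partial sums are
$$
D_\ell(w;a,b):=\sum_{m\ge1}\frac{\chi_b(m)c_\ell(m;a)}{m^w},\qquad
A_\ell(Y;a,b):=\sum_{m\le Y}\chi_b(m)c_\ell(m;a).
$$
By Lemmas~\ref{lem:inputs} and \ref{lem:P} the series converges absolutely for $\re w>1$,
and
\begin{equation}\label{eq:majorant}
0\le c_\ell(m;a)\ll\ell^\e c_1(m;a)\qquad(a\in\U_1).
\end{equation}
For general $a$ we measure the coefficients by
$$
B(\ell):=1+\max_{a\in\U_\ell}\sum_{m\ge1}\frac{c_\ell(m;a)^2}{m^{1+\eta}},
$$
where $0<\eta<1/100$ is fixed and may be taken as small as we please.

\begin{lemma}\label{lem:B}
The series $\sum_\ell B(\ell)\ell^{-1-2\eta}$ converges.  Consequently, for $a\in\U_\ell$,
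\begin{equation}\label{eq:l1}
\sum_{m\ge1}c_\ell(m;a)m^{-1-\eta}\ll B(\ell)^{1/2}\ll\ell^{1/2+\eta}.
\end{equation}
\end{lemma}

\begin{proof}
We have $c_\ell(m;a)^2\ll(\ell m)^{\eta/2}L_2(\frac12,\chi_{am})^2$.  Replace the maximum
by a sum, write $a=a_0\ell'$ with $a_0\in\U_1$ and $\ell=\ell'\ell''$, and put $k=\ell'm$.
With $\tau$ the divisor function, the series is
$$
\ll1+\sum_{a_0\in\U_1}\sum_{\ell''\ge1}(\ell'')^{-1-\eta}
\sum_{k\ge1}\tau(k)L_2\!\left(\half,\chi_{a_0k}\right)^2k^{-1-\eta/2},
$$
which is finite by \eqref{eq:mean-value}.  The Cauchy--Schwarz inequality gives
\eqref{eq:l1}.
\end{proof}

\subsection{Removal of the square factors}\label{subsec:sieve}

Fundamental discriminants correspond bijectively to the integers $am$, where $a\in\U_1$ and
$m$ is positive, square-free and prime to $2N$.  Here $\chi_d=\chi_{am}$, and $d$ is $am$
or $4am$.  Given $a$, the class of $m$ determines which alternative holds.  It also
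determines the square classes of $d$, and the Euler factors of $L_2(s,\chi_d)$, at the
primes of $S_0$.  Hence every sum in Theorem~\ref{thm:main} is a fixed finite linear
combination of the sums $A^\flat(X/k;a,b)$ with $a,b\in\U_1$ and $k\in\{|a|,4|a|\}$, where
\begin{equation}\label{eq:Aflat}
A^\flat(X;a,b):=\sum_{\substack{m\le X\\(m,2N)=1}}\mu^2(m)\chi_b(m)
L_2^{S_0}\!\left(\half,\chi_{am}\right).
\end{equation}

\begin{proposition}[Square-free sieve]\label{prop:sieve}
Let $a,b\in\U_1$.  There are numbers $k_{\ell,e}(h)\ll\ell^{-1/2}h^\e$, vanishing unless
$\ell\mid h$, such that
\begin{equation}\label{eq:sieve}
A^\flat(X;a,b)=\sum_\ell\sum_{e\mid\ell}\sum_{h\ge1}k_{\ell,e}(h)\,
A_\ell\!\left(X/h^2;a,be^*\right).
\end{equation}
In particular, for fixed $\sigma>\frac12$,
\begin{equation}\label{eq:weights}
\sum_{e\mid\ell}\sum_{h\ge1}|k_{\ell,e}(h)|h^{-2\sigma}\ll\ell^{-1/2-2\sigma+\e}.
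\end{equation}
\end{proposition}

\begin{proof}
Throughout the proof $F_\xi=F_\xi(p^{-1/2},z)$ with $z=p^{-2w}$ and $\re w>1$.  By
\eqref{eq:F},
\begin{equation}\label{eq:F-ratio}
\frac1{F_0}=\frac{(1-z)^2(1-\alpha^2z)(1-\bar\alpha^2z)}{1+z},\qquad
1-\frac{F_\xi}{F_0}=\frac{2\xi\lambda z}{\sqrt p\,(1+z)}-\frac{\xi^2z}p .
\end{equation}
The first expression is a power series in $z$ with constant term $1$ and bounded
coefficients.  From the second, there are power series $r_p^0,r_p^1$ in $z$, without
constant term and with coefficients $O(p^{-1/2})$, such that
\begin{equation}\label{eq:r}
\frac{1-F_\xi/F_0}{1-\xi\lambda p^{-1/2}+p^{-1}}=r_p^0+\xi r_p^1\qquad(\xi=\pm1).
\end{equation}

Let $m$ be square-free and prime to $2N$, and put $\xi_p=\chi_{am}(p)$.  Expanding the
product over $p\notin S_0$ of the identities $1=F_{\xi_p}/F_0+(1-F_{\xi_p}/F_0)$ gives
$$
1=\sum_{(\ell,m)=1}\ \prod_{p\mid\ell}\Bigl(1-\frac{F_{\xi_p}}{F_0}\Bigr)
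\prod_{p\notin S}\frac{F_{\xi_p}}{F_0};
$$
the other $\ell$ do not contribute, since $\xi_p=0$ for $p\mid m$.  Multiply this by
$\chi_b(m)L_2^{S_0}(\frac12,\chi_{am})m^{-w}$, and use \eqref{eq:r} to absorb the Euler
factors at $p\mid\ell$.  By \eqref{eq:reciprocity} we have
$\prod_{p\mid e}\xi_p=\chi_a(e)\chi_{e^*}(m)$ for $e\mid\ell$.  On summing over $m$, the
product $\prod_{p\notin S}F_{\xi_p}$ supplies exactly the square factors in $D_\ell$.  Thus
the Dirichlet series attached to \eqref{eq:Aflat} equals
$$
\sum_\ell\sum_{e\mid\ell}
\Biggl(\chi_a(e)\prod_{p\mid e}r_p^1\prod_{p\mid\ell/e}r_p^0\prod_{p\notin S}\frac1{F_0}\Biggr)
D_\ell(w;a,be^*),
$$
all rearrangements being absolutely convergent.  Write the bracket as
$\sum_hk_{\ell,e}(h)h^{-2w}$.  Its coefficients have the stated properties, and comparing
Dirichlet coefficients proves \eqref{eq:sieve}.
\end{proof}

\section{Main terms, error terms, and the deduction of the theorem}\label{sec:estimates}

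Here we estimate the sums $A_\ell$ uniformly in $\ell$ and insert the estimates into
\eqref{eq:sieve}.  The one further input is Proposition~\ref{prop:fe}, whose proof is
postponed to \S\ref{sec:conductor}.

\subsection{The functional equation and the polar term}

For a series $C(w)=\sum_qc(q)q^{1/2-w}$, with $q$ running over the positive rationals, put
$$
\|C\|_\sigma:=\sum_q|c(q)|q^{1/2-\sigma}.
$$
This norm is submultiplicative.

\begin{proposition}[Functional equation]\label{prop:fe}
Let $a\in\U_1$ and $b\in\U_\ell$.  Then $(w-1)^4D_\ell(w;a,b)$ is entire and, for each
$\ell$, of polynomial growth in vertical strips.  For $\re w<0$ there is a finite expansion
\begin{equation}\label{eq:fe}
D_\ell(w;a,b)=\sum_jG_j(w)C_j(w)D_\ell(1-w;a_j,b_j),
\end{equation}
where $a_j,b_j\in\U_\ell$, each $G_j$ is a gamma quotient of degree $4$, and the series
$C_j(w)=\sum_qc_j(q)q^{1/2-w}$ satisfy
\begin{equation}\label{eq:conductor}
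\sum_j\|C_j\|_\sigma\ll
\begin{cases}
\ell^{1-2\sigma+\e},&0\le\sigma\le\frac12,\\
\ell^{1-4\sigma+\e},&-1\le\sigma\le0.
\end{cases}
\end{equation}
\end{proposition}

In \S\S3.1--3.3 we fix $a\in\U_1$ and $b\in\U_\ell$, abbreviate $D(w)=D_\ell(w;a,b)$ and
$A(Y)=A_\ell(Y;a,b)$, and define for $Y>0$
$$
R(Y):=\Res_{w=1}D(w)\frac{Y^w}w,\qquad\Delta(Y):=A(Y)-R(Y).
$$

\begin{lemma}\label{lem:polar}
One has $D(0)\ll\ell^{3/2+O(\eta)}$, and $D(w)\ll\ell^{O(\eta)}$ on the circle
$|w-1|=\eta$.  Hence $R(Y)/Y$ is a polynomial in $\log Y$ of degree at most $3$ with
coefficients $O(\ell^\e)$.
\end{lemma}

\begin{proof}
Consider $(w-1)^4(w+2)^{-7}D(w)$.  On $\re w=1+\eta$ it is $O(\ell^\eta)$ by
\eqref{eq:majorant}.  On $\re w=-\eta$ it is $O(\ell^{3/2+6\eta})$ by \eqref{eq:stirling},
\eqref{eq:l1}, \eqref{eq:fe} and \eqref{eq:conductor}.  The Phragm\'en--Lindel\"of
principle gives the two bounds.  The last assertion follows from Cauchy's formula, since
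$\eta$ is arbitrary.
\end{proof}

Fix a smooth function $\psi\ge0$, supported in $[-1,1]$, with integral $1$.  Put
$\Psi(z)=\int\psi(u)e^{uz}\,du$; this function and its derivative decay rapidly in vertical
strips.  For $T\ge1$ and a function $f$ on $(0,\infty)$, write
$$
f_T(Y):=\int\psi(u)f\bigl(Ye^{u/T}\bigr)\,du .
$$
Mellin inversion expresses $A_T(Y)$ as the integral of $D(w)\Psi(w/T)Y^w/(2\pi iw)$ over
$\re w=2$, and the pole at $w=1$ contributes $R_T(Y)$.  Therefore
\begin{equation}\label{eq:perron}
\Delta_T(Y)=\frac1{2\pi i}\int_{(\sigma)}D(w)\Psi\Bigl(\frac wT\Bigr)Y^w\frac{dw}w
\qquad(0<\sigma<1).
\end{equation}

\subsection{The pointwise error}

The following argument is Landau's, with attention to the dependence on $\ell$.

\begin{proposition}\label{prop:pointwise}
For $0<\e<\frac1{10}$ and all $Y>0$, one has $\Delta(Y)\ll(\ell Y)^{3/5+\e}$.
\end{proposition}

\begin{proof}
We first show that
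\begin{equation}\label{eq:smoothed}
\Delta_T(Y)\ll(\ell T)^{3/2+\e}\qquad(Y\ge e^{-2},\ T\ge1).
\end{equation}
Move the line in \eqref{eq:perron} to $\re w=-\eta$ and insert \eqref{eq:fe}.  This gives
$$
\Delta_T(Y)=D(0)+\sum_j\sum_qc_j(q)q^{1/2}
\sum_{m\ge1}\frac{\chi_{b_j}(m)c_\ell(m;a_j)}m\,I_j\Bigl(\frac{mY}q\Bigr),
$$
where
$$
I_j(y):=\frac1{2\pi i}\int_{(-\eta)}G_j(w)\Psi\Bigl(\frac wT\Bigr)y^w\frac{dw}w .
$$
Write $w=-\eta+it$.  The range $|t|\le1$ contributes $O(y^{-\eta})$ to $I_j(y)$.  On a
range $V\le\pm t\le2V$ with $V\ge1$ we use \eqref{eq:stirling}.  The phase
$t\log y-4t\log(|t|/2\pi e)$ has second derivative of size $1/V$.  The amplitude has maximum
and total variation $O(y^{-\eta}V^{1+4\eta}(1+V/T)^{-4})$.  By the second derivative test
this range contributes
$$
\ll y^{-\eta}V^{3/2+4\eta}(1+V/T)^{-4},
$$
and the error term of \eqref{eq:stirling}, estimated trivially, contributes less.  Summing
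over dyadic $V$ yields $I_j(y)\ll y^{-\eta}T^{3/2+4\eta}$.  By \eqref{eq:l1},
\eqref{eq:conductor} and Lemma~\ref{lem:polar},
$$
\Delta_T(Y)\ll|D(0)|+T^{3/2+4\eta}\ell^{1/2+\eta}\sum_j\|C_j\|_{-\eta}
\ll(\ell T)^{3/2+O(\eta)},
$$
which is \eqref{eq:smoothed}.

We now remove the smoothing, assuming $1\le T\le Y$.  The sum $A^0(Y):=A_1(Y;a,1)$ has
nonnegative terms.  Hence \eqref{eq:smoothed} and Lemma~\ref{lem:polar}, with $\ell=b=1$,
give
$$
\sum_{Ye^{-1/T}<m\le Ye^{1/T}}c_1(m;a)\le A^0_T\bigl(Ye^{2/T}\bigr)-A^0_T\bigl(Ye^{-2/T}\bigr)
\ll Y^\e\Bigl(\frac YT+T^{3/2}\Bigr).
$$
By \eqref{eq:majorant}, $A(Y)-A_T(Y)$ is bounded by $O(\ell^\e)$ times this sum.  Also
$R(Y)-R_T(Y)\ll(\ell Y)^\e Y/T$ by Lemma~\ref{lem:polar}.  Thus
$$
\Delta(Y)\ll(\ell Y)^\e\Bigl(\frac YT+(\ell T)^{3/2}\Bigr).
$$
If $Y\ge\ell^{3/2}$, take $T=Y^{2/5}\ell^{-3/5}$.  If $1\le Y<\ell^{3/2}$, the trivial bound
$\Delta(Y)\ll(\ell Y)^\e Y$ suffices.  If $Y<1$, then
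$\Delta(Y)=-R(Y)\ll\ell^\e Y(1+|\log Y|)^3$, which also suffices.
\end{proof}

\subsection{The mean-square error}

\begin{proposition}\label{prop:square}
Let $0<\delta<\frac1{10}$, and let $\eta$ be sufficiently small in terms of $\delta$.  Then
$$
\int_0^\infty|\Delta(Y)|^2\,Y^{-2-2\delta}\,dY\ll\ell B(\ell).
$$
\end{proposition}

\begin{proof}
Let $w=\frac12+\delta+it$.  Apply Plancherel's theorem to \eqref{eq:perron} and let
$T\to\infty$.  Since $\Psi(w/T)$ is bounded and $\Delta_T\to\Delta$ almost everywhere,
Fatou's lemma bounds the integral by a constant times $\int|D(w)/w|^2dt$.  For $V\ge1$ put
$$
\langle f\rangle:=\left(\frac1V\int_{V\le1+|t|\le2V}|f(t)|^2\,dt\right)^{1/2}.
$$
After summing over dyadic $V$, it is enough to prove that
\begin{equation}\label{eq:rms}
\langle D(w)\rangle\ll B(\ell)^{1/2}(\ell V)^{1/2-\delta+O(\eta)} .
\end{equation}
We use Ramachandra's reflection method \cite{Ra74}, together with the mean value theorem of
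Montgomery and Vaughan \cite{MV74} in the form
\begin{equation}\label{eq:MV}
\Bigl\langle\sum_mb_mm^{\pm it}\Bigr\rangle^2\ll\sum_m|b_m|^2\Bigl(1+\frac mV\Bigr).
\end{equation}

Put $U=\ell V^2$.  Moving the integral of $D(w+z)U^z\Gamma(z)$ from $\re z=1$ to
$\re(w+z)=-\frac14$ gives $D(w)=J_1-J_2-J_3$, where
\begin{gather*}
J_1=\sum_m\frac{\chi_b(m)c_\ell(m;a)}{m^w}e^{-m/U},\qquad
J_2=\Res_{z=1-w}D(w+z)U^z\Gamma(z),\\
J_3=\frac1{2\pi i}\int_{\re(w+z)=-1/4}D(w+z)U^z\Gamma(z)\,dz .
\end{gather*}
By \eqref{eq:MV} we have $\langle J_1\rangle^2\ll B(\ell)(1+U^{1-2\delta+\eta}/V)$.  By
Lemma~\ref{lem:polar} we have $J_2\ll\ell^{O(\eta)}U^{1/2-\delta+\eta}e^{-V}$.  Both bounds
are admissible in \eqref{eq:rms}.

In $J_3$ insert \eqref{eq:fe} and expand $C_j$ and $D_\ell(1-w-z;a_j,b_j)$; everything
converges absolutely.  Fix $j$ and $q$, and put
$$
K=qV^4/U=qV^2/\ell .
$$
Keep the terms $m>K$ on the line $\re(w+z)=-\frac14$, and move the terms $m\le K$ to
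$\re(w+z)=\frac12$.  No pole is crossed, since $-1<\re z\le-\delta$ throughout.  On the line
$\re(w+z)=u$, for $u\in\{-\frac14,\frac12\}$, Stirling's formula gives
$$
G_j(w+z)\,q^{1/2-w-z}\,U^z\,\Gamma(z)\ll U^{-\delta}K^{1/2-u}e^{-|\operatorname{Im}z|}.
$$
Moreover, for every $K>0$,
$$
\sum_{m\le K}\frac{c_\ell(m;a_j)^2}m\Bigl(1+\frac mV\Bigr)
+K^{3/2}\sum_{m>K}\frac{c_\ell(m;a_j)^2}{m^{5/2}}\Bigl(1+\frac mV\Bigr)
\le B(\ell)K^\eta\Bigl(1+\frac KV\Bigr).
$$
Minkowski's inequality and \eqref{eq:MV} therefore yield
\begin{align*}
\langle J_3\rangle
&\ll U^{-\delta}B(\ell)^{1/2}\sum_j\sum_q|c_j(q)|
\Bigl(\frac{qV^2}\ell\Bigr)^{\eta/2}\Bigl(1+\frac{qV}\ell\Bigr)^{1/2}\\
&\ll U^{-\delta}B(\ell)^{1/2}V^\eta\sum_j
\Bigl(\|C_j\|_{(1-\eta)/2}+(V/\ell)^{1/2}\|C_j\|_{-\eta/2}\Bigr).
\end{align*}
By \eqref{eq:conductor} the last sum is $O((\ell V)^{1/2}\ell^{O(\eta)})$.  As $U\ge\ell V$,
this proves \eqref{eq:rms}.
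\end{proof}

\subsection{Summation of the sieve}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{subsec:sieve} it suffices to treat $A^\flat(X;a,b)$ with $a,b\in\U_1$.  In
\eqref{eq:sieve} write $A_\ell(\,\cdot\,;a,be^*)=R_{\ell,e}+\Delta_{\ell,e}$.  By
Lemma~\ref{lem:polar} and \eqref{eq:weights}, the terms $k_{\ell,e}(h)R_{\ell,e}(X/h^2)$ form
an absolutely convergent series, whose sum is $X$ times a polynomial in $\log X$ of degree
at most $3$.  The remainder is
$$
E(X)=\sum_\ell\sum_{e\mid\ell}\sum_{h\ge1}k_{\ell,e}(h)\,\Delta_{\ell,e}(X/h^2).
$$
Proposition~\ref{prop:pointwise} and \eqref{eq:weights} give
$$
E(X)\ll X^{3/5+\e}\sum_\ell\ell^{3/5}\,\ell^{-1/2-6/5+\e}\ll X^{3/5+\e},
$$
because $\frac35-\frac12-\frac65=-\frac{11}{10}$.  This proves \eqref{eq:main-pointwise}.

Next, Minkowski's inequality, Proposition~\ref{prop:square}, and \eqref{eq:weights} with
$\sigma=\frac12+\delta$ give
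$$
\left(\int_0^\infty|E(X)|^2X^{-2-2\delta}\,dX\right)^{1/2}
\ll\sum_\ell\ell^{-3/2-\delta}\bigl(\ell B(\ell)\bigr)^{1/2}
\le\sum_\ell\frac{B(\ell)}{\ell^{1+\delta}} .
$$
For $2\eta\le\delta$ the last series converges by Lemma~\ref{lem:B}.  Hence
$\int_X^{2X}|E(x)|^2dx\ll X^{2+2\delta}$, which is \eqref{eq:main-square}.
\end{proof}

\section{The conductor of the twisted series}\label{sec:conductor}

It remains to prove Proposition~\ref{prop:fe}.  We realize $D_\ell$ as the restriction to
$s=\frac12$ of a double Dirichlet series with two functional equations.
Subsections~\ref{subsec:double} and \ref{subsec:continuation} follow the method of
\cite[Section~4]{DGH03}; see also \cite[Section~3]{Bl11}.  The bound \eqref{eq:conductor} is
obtained in \S\ref{subsec:three}, by following the ramification at each $p\mid\ell$ through
three successive functional equations.

\subsection{The double series and its two expansions}\label{subsec:double}

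For $p\nmid2N$ define
$$
H(x,y)=\sum_{i,j\ge0}h_p(i,j)x^iy^j:=\frac{F_1(x,y^2)}{1-\lambda x+x^2}+yF_0(x,y^2).
$$
Since $F_0$ is even in $x$, we have $h_p(i,j)=0$ when $i$ and $j$ are both odd.

\begin{lemma}\label{lem:Q}
The coefficient of $x^i$ in $H(x,y)$ is $Q_i(y)$ for odd $i$ and $Q_i(y)/(1-y)$ for even
$i$, where the $Q_i$ are polynomials and $Q_0=1$.  With $k=\lfloor i/2\rfloor$, they satisfy
$$
Q_i(y)=(py^2)^kQ_i\Bigl(\frac1{py}\Bigr),\qquad
Q_i(y)\ll(k+1)^4p^{k/2}\quad\text{for }|y|\le p^{-1/2}.
$$
\end{lemma}

\begin{proof}
Put $N_0=(1+x^2y^2)(1+px^2y^2)$, $N_1=(1+px^2)y^2$, and
$$
W=(1-\alpha^2x^2)(1-\bar\alpha^2x^2)(1-p\alpha^2x^2y^2)(1-p\bar\alpha^2x^2y^2)(1-p^2x^4y^2).
$$
The first two factors of $W$ have product $(1+x^2)^2-\lambda^2x^2$.  Hence
$$
(1-y^2)WH=(N_0-\lambda xN_1)(1+x^2+\lambda x)+y(1+px^2y^2)\bigl((1+x^2)^2-\lambda^2x^2\bigr).
$$
The part of the right-hand side that is odd in $x$ is
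$$
\lambda x\bigl(N_0-(1+x^2)N_1\bigr)=\lambda x(1-y^2)(1-px^4y^2).
$$
In the even part, the terms without $\lambda$ sum to $(1+y)(1+x^2)(1+px^2y^2)(1+x^2y)$, and
the remaining terms sum to $-(1+y)\lambda^2x^2y(1+px^2y)$.  Therefore $H=xH^-+H^+/(1-y)$,
where
$$
H^-=\frac{\lambda(1-px^4y^2)}W,\qquad
H^+=\frac{(1+x^2)(1+px^2y^2)(1+x^2y)-\lambda^2x^2y(1+px^2y)}W .
$$
Thus $Q_{2k}$ and $Q_{2k+1}$ are the coefficients of $x^{2k}$ in $H^+$ and $H^-$.

The substitution $(x,y)\mapsto(\sqrt p\,xy,1/(py))$ interchanges $x^2$ with $px^2y^2$ and
fixes $x^2y$.  It therefore fixes $H^\pm$, which gives the functional equation.  For the
bound, put $x^2=p^{-1/2}z$.  If $|y|\le p^{-1/2}$, the numerators of $H^\pm$ have bounded
coefficients as polynomials in $z$, and each of the five factors of $W$ is $1-\theta z$ or
$1-\theta z^2$ with $|\theta|\le1$.
\end{proof}

From now on $m$ and $n$ are positive integers prime to $2N\ell$.  Put
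$h(m,n)=\prod_ph_p(v_p(n),v_p(m))$.  This is bounded by a power of $mn$, and it vanishes
unless $(m_0,n_0)=1$.  For $a,b\in\U_\ell$ and $\re s,\re w$ large, define
$$
Z(s,w;a,b):=\sum_{m,n}\frac{h(m,n)\,\chi_a(n)\chi_b(m)\chi_{m_0}(n_0)}{n^sm^w}.
$$
For fixed $m$ the sum over $n$ is an Euler product.  Since $F_{-1}(x,z)=F_1(-x,z)$, we find
\begin{equation}\label{eq:Z-m}
Z(s,w;a,b)=\sum_m\frac{\chi_b(m)L_2^S(s,\chi_{am})\mathcal P_m(s;a)}{m^w}.
\end{equation}
Summing over $m$ first, and using \eqref{eq:reciprocity} and Lemma~\ref{lem:Q}, we find
instead
\begin{equation}\label{eq:Z-n}
Z(s,w;a,b)=\sum_n\frac{\chi_a(n)L_1^S(w,\chi_{bn^*})\widetilde{\mathcal P}_n(w;b)}{n^s},
\qquad\widetilde{\mathcal P}_n(w;b):=\prod_{p^i\|n}Q_i\bigl(\xi_pp^{-w}\bigr),
\end{equation}
where $\xi_p=\chi_{bn^*}(p)$ for even $i$ and $\xi_p=1$ for odd $i$.  Lemmas~\ref{lem:P} and
\ref{lem:Q} give
\begin{equation}\label{eq:PQ-fe}
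\mathcal P_m(s;a)=m_1^{2-4s}\,\mathcal P_m(1-s;a),\qquad
\widetilde{\mathcal P}_n(w;b)=n_1^{1-2w}\,\widetilde{\mathcal P}_n(1-w;b).
\end{equation}
They also give $\mathcal P_m(s;a)\ll m^\e$ for $\re s\ge\frac12$, and
$\widetilde{\mathcal P}_n(w;b)\ll n^\e n_1^{1/2}$ for $\re w\ge\frac12$.

Combining these facts with \eqref{eq:L-fe} and \eqref{eq:mean-value}, we see that
\eqref{eq:Z-m} multiplied by $(s-1)^2$, and \eqref{eq:Z-n} multiplied by $w-1$, converge
absolutely and locally uniformly in the tubes
\begin{align*}
\Omega_1&=\{\re w>1,\ \re(w+2s)>2\},\\
\Omega_2&=\{\re s>1,\ \re(s+w)>\tfrac32\},
\end{align*}
respectively.  For fixed $\ell$ they grow at most polynomially in the imaginary parts, as
long as the real parts stay in a compact subset of the base.  In particular
\begin{equation}\label{eq:restriction}
Z\!\left(\half,w;a,b\right)=D_\ell(w;a,b)\qquad(\re w>1).
\end{equation}

\subsection{Two functional equations and the continuation}\label{subsec:continuation}

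We apply \eqref{eq:L-fe} and \eqref{eq:PQ-fe} to each term of \eqref{eq:Z-n} and of
\eqref{eq:Z-m}.  The factors at $S_0\cup\{\infty\}$ depend only on the class of the
summation variable, which we detect by the characters attached to $\U_1$.  In the second
case of \eqref{eq:X-ell} we write
$$
X_{r,p}(s,c)=X^0_{r,p}(s)+\chi_c(p)X^1_{r,p}(s),
$$
with $X^0_{r,p},X^1_{r,p}$ independent of $c$.  Expanding $L_{r,p}(1-s,\chi_c)$ in powers of
$p^{s-1}$ shows that
\begin{equation}\label{eq:unramified}
\|X^i_{r,p}\|_\sigma\le\Bigl(\frac{1+p^{-\sigma}}{1-p^{\sigma-1}}\Bigr)^r
\ll p^{r\max(0,-\sigma)}\qquad\left(\sigma\le\half\right).
\end{equation}
By \eqref{eq:reciprocity}, the values of $\chi_c(p)$ that occur are
$$
\chi_{bn^*}(p)=\chi_b(p)\chi_p(n),\qquad\chi_{am}(p)=\chi_a(p)\chi_{p^*}(m).
$$
We obtain identities of meromorphic functions, on $\Omega_2$ and on $\Omega_1$ respectively:
\begin{align}
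Z(s,w;a,b)&=\sum G(w)C(w)\,Z\!\left(s+w-\half,1-w;a',b\right),\label{eq:fe-w}\\
Z(s,w;a,b)&=\sum G(s)C(s)\,Z(1-s,w+2s-1;a,b').\label{eq:fe-s}
\end{align}
Each sum has $O(2^{\omega(\ell)})$ terms, where $\omega(\ell)$ is the number of primes
dividing $\ell$.  In each term $G$ is a gamma quotient, of degree $r=1$ in \eqref{eq:fe-w}
and $r=2$ in \eqref{eq:fe-s}.  Moreover $C=C^{(0)}\prod_{p\mid\ell}C^{(p)}$, where $C^{(0)}$
comes from $S_0$ and satisfies $\|C^{(0)}\|_\sigma\ll1$ for $-1\le\sigma\le\frac12$.  All
these series converge absolutely in the half-plane $\sigma<1$.  The factors at $p\mid\ell$
obey the following rules.

\begin{itemize}
\item[(i)] In \eqref{eq:fe-w}, call $p$ \emph{ramified} if $p\mid b$.  Then
$C^{(p)}(w)=p^{1/2-w}$, and $p\mid a'$ if and only if $p\mid a$.
\item[(ii)] In \eqref{eq:fe-s}, call $p$ \emph{ramified} if $p\mid a$.  Then
$C^{(p)}(s)=p^{1-2s}$, and $p\mid b'$ if and only if $p\mid b$.
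\item[(iii)] If $p$ is not ramified, then $C^{(p)}$ is $X^0_{r,p}$ or $\pm X^1_{r,p}$.
\end{itemize}

\begin{lemma}\label{lem:continuation}
Put $\Pi(s,w)=(s-1)^2(w-1)(s+w-\frac32)^2(w+2s-2)$.  For all $a,b\in\U_\ell$ the function
$$
\Xi(s,w):=e^{s^2+w^2}\,\Pi(s,w)\,Z(s,w;a,b)
$$
extends holomorphically to $\mathbb C^2$, and it is bounded on every tube with compact
base.
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{eq:fe-w} and \eqref{eq:fe-s} define $Z$ on
\begin{align*}
\Omega_3&=\{\re w<0,\ \re(w+2s)>2\},\\
\Omega_4&=\{\re s<0,\ \re(s+w)>\tfrac32\},
\end{align*}
respectively, because their arguments then lie in $\Omega_1$ and $\Omega_2$.  The factors
$GC$ are holomorphic there.  The only possible poles are therefore a double pole along
$s+w=\frac32$ in $\Omega_3$ and a simple pole along $w+2s=2$ in $\Omega_4$.  The only
nonempty intersections of two of the four tubes are $\Omega_1\cap\Omega_2$,
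$\Omega_2\cap\Omega_3$ and $\Omega_1\cap\Omega_4$.  These are convex, and the definitions
agree on them.  Thus $\Xi$ is holomorphic on the connected tube
$\Omega=\bigcup_i\Omega_i$, and bounded over compact subsets of its base.

The base of $\Omega$ contains rays in the four directions $\pm(1,-1)$ and $\pm(1,-2)$, so
its convex hull is $\mathbb R^2$.  By Bochner's theorem \cite[Theorem~2.5.10]{Ho90}, a
function holomorphic on a connected open tube extends holomorphically to the convex hull.
Hence $\Xi$ is entire.  Given a compact set in $\mathbb R^2$, choose a connected, relatively
compact open subset of the base of $\Omega$ whose convex hull contains it.  On the tube
over this subset we have $|\Xi|\le M$, say.  Applying Bochner's theorem to $1/(\Xi-c)$ for
every $|c|>M$ shows that $|\Xi|\le M$ over the convex hull as well.
\end{proof}

In particular \eqref{eq:fe-w} and \eqref{eq:fe-s} hold on all of $\mathbb C^2$.

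\subsection{Ramification in three successive steps}\label{subsec:three}

\begin{proof}[Proof of Proposition~\ref{prop:fe}]
Since $\Pi(\frac12,w)=\frac14(w-1)^4$, Lemma~\ref{lem:continuation} and
\eqref{eq:restriction} show that $(w-1)^4D_\ell(w;a,b)$ is entire, and that it is
$O_\ell(e^{|\operatorname{Im}w|^2})$ in vertical strips.

Let $\re w<0$.  Apply \eqref{eq:fe-w}, then \eqref{eq:fe-s}, then \eqref{eq:fe-w} again.
The arguments of $Z$ change as follows:
$$
\left(\half,w;a,b\right)\longmapsto(w,1-w;a',b)\longmapsto(1-w,w;a',b')
\longmapsto\left(\half,1-w;a'',b'\right).
$$
None of these points is a zero of $\Pi$.  In all three steps $G$ and $C$ are evaluated at
$w$, and the degrees of the gamma quotients are $1$, $2$ and $1$.  This proves
\eqref{eq:fe}, with $O(8^{\omega(\ell)})$ terms.  It follows that $D_\ell(w;a,b)$ grows
polynomially on every line $\re w=\sigma$ with $\sigma<0$ or $\sigma>1$.  The
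Phragm\'en--Lindel\"of principle gives polynomial growth in between.

To prove \eqref{eq:conductor}, fix one term of \eqref{eq:fe} and a prime $p\mid\ell$.  Let
$\rho$ be the sum of the degrees of the steps in which $p$ is ramified.  We claim that
\begin{equation}\label{eq:rho}
\rho\le2 .
\end{equation}
This is clear if $p$ is not ramified in the second step.  Suppose that it is, so that
$p\mid a'$.  Since $a\in\U_1$, we have $p\nmid a$, and rule (i) forces $p\nmid b$.  Rule (ii)
then gives $p\nmid b'$.  Hence $p$ is ramified in neither the first nor the third step, and
\eqref{eq:rho} follows.

By rules (i)--(iii) and \eqref{eq:unramified}, the product of the three factors at $p$ has
norm
$$
\ll p^{\rho(1/2-\sigma)+(4-\rho)\max(0,-\sigma)}\le
\begin{cases}
p^{1-2\sigma},&0\le\sigma\le\frac12,\\
p^{1-4\sigma},&-1\le\sigma\le0.
\end{cases}
$$
Multiply over $p\mid\ell$ and sum over the terms.  The implied constants and the number of
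terms contribute $O(1)^{\omega(\ell)}\ll\ell^\e$, and we obtain \eqref{eq:conductor}.
\end{proof}

\subsection{Comparison with earlier sieves}

In \cite{So00,DGH03} the square-free condition is removed by M\"obius inversion.  The term
of index $\ell$ then has weight of size $1$.  With such weights in \eqref{eq:sieve},
Propositions~\ref{prop:pointwise} and \ref{prop:square} would lead to the divergent series
$\sum\ell^{-3/5}$ and $\sum\ell^{-1/2}$, and the sieve would have to be truncated.  For
smoothed moments, Young \cite{Yo09} and Diaconu and Whitehead \cite{DW21} reduce the loss
from the sieve by recursive arguments.  In Proposition~\ref{prop:sieve} the same purpose is
served by dividing out $F_0$, the part of the correction factor that does not depend on
the character.  What remains is of size $p^{-1/2}$, by \eqref{eq:F-ratio}.  Together with
\eqref{eq:rho}, this leaves a margin of $\ell^{-1/10}$ in the proof of
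\eqref{eq:main-pointwise}, and it is exactly what the proof of \eqref{eq:main-square}
requires.

The exponent $3/5$ thus comes from the term $\ell=1$ alone.  For the Rankin--Selberg
$L$-function of a form of integral weight, Huang lowered this exponent by using the
factorization through the symmetric square \cite{Hu21}.  We know no such factorization of
$D_1(w;a,b)$.

\end{document}
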